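\documentclass[prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\C}{\mathcal C}

\begin{document}

\title{Quasi-normal modes of black holes with non-minimal derivative couplings:\\ the stability threshold and the complete overtone asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the quasi-normal modes of a test scalar on the anti-de Sitter black holes of the Horndeski theory with a derivative coupling to the Einstein tensor. Our results hold for every horizon radius, every multipole and every derivative coupling for which the hair is real. We prove that all modes decay down to $9/8$ of the critical scalar coupling proposed by Dong, Sakstein and Stojkovic, and that growing modes exist beyond this value. Throughout the stable range we find all but finitely many modes of each multipole, with error $O(1/n)$ in the overtone number $n$, and we count the remaining modes exactly. The hair produces a $\ln n/n$ term that is absent for Schwarzschild-anti-de Sitter. As a result, the high overtones of a single multipole determine both the derivative coupling and the horizon radius.
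\end{abstract}

\maketitle

\section{Introduction}

Attempts to explain cosmic acceleration by modifying general relativity (GR) have made scalar-tensor theories a standard testing ground for gravity \cite{Copeland,Clifton}. Those with second-order field equations form the Horndeski class \cite{Horndeski}, and several of them support black holes (BHs) with scalar hair. One of the simplest is
\be\label{action}
S=\frac12\int d^4x\sqrt{-g}\left[R-2\Lambda-\left(g^{\mu\nu}-zG^{\mu\nu}\right)\partial_\mu\varphi\,\partial_\nu\varphi\right],
\ee
where we have set the reduced Planck mass to one. This theory has exact static BH solutions that are asymptotically anti-de Sitter (AdS) \cite{Rinaldi,Babichev,Anabalon,Mina1}.

In the AdS/CFT correspondence, the quasi-normal modes (QNMs) of such a BH describe the return of a thermal state to equilibrium \cite{HH}. Minamitsuji computed the fundamental mode of a massless test scalar numerically, and expected the high overtones to be evenly spaced \cite{Mina2}. Dong, Sakstein and Stojkovic \cite{DSS} computed two overtones and the non-radial modes. They found that the frequencies of large BHs are approximately those of Schwarzschild-anti-de Sitter (SAdS) divided by $\sqrt{3z}$. They also coupled the test scalar to the hair with a strength $\xi$, and identified a critical value $\xi_c$ below which they regarded the QNMs as undefined.

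Analytic results on high overtones come from the monodromy method of Motl and Neitzke \cite{MN}. It was applied to SAdS in \cite{CNS,NS}, and the first correction was found in \cite{MNS}. Hartnoll and Zhiboedov \cite{HZ1} recently extended these formulae to general backgrounds with Kasner interiors (see also \cite{Coviello,Xiao}). Their derivation assumes that the anti-Stokes lines are arranged as in SAdS, with no complex singularity in the way. This assumption can fail: there are AdS BHs whose singularity is screened by complex branch points, and these have an extra family of overdamped modes \cite{HZ2}. The hairy BHs of \eqref{action} have both complex branch points and complex singularities, so the question must be settled before the formulae can be applied.

This work has two aims. The first is to find the exact range of $\xi$ in which the test scalar is stable. We show that it is $\xi\ge\frac98\xi_c$ for BHs of every size. The second is to determine the overtone spectrum throughout this range. We prove that the complex singularities of the hair never screen the central one. We then obtain the frequencies with a controlled error, show that there is no other infinite family, and count the modes exactly. The formula contains a logarithmic term from which $z$ can be read off. It also corrects the $z^{-1/2}$ law for high overtones, and shows that their oscillation frequencies do not keep decreasing with $z$.

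Section \ref{sec:BH} describes the BHs. Section \ref{sec:QNM} contains the stability theorem, the overtone theorem and its consequences, and section \ref{sec:concl} concludes. The overtone theorem is proved in appendices \ref{app:A} and \ref{app:B}.

\section{AdS black holes with derivatively-coupled hair}
\label{sec:BH}

For $z>0$, the solutions of \cite{Rinaldi,Babichev,Anabalon,Mina1} can be written as
\be
ds^2=-F\,dt^2+\frac{h^2}{F}\,dr^2+r^2d\Omega^2,
\ee
where
\be\label{hW}
h=\sqrt{3z}\,\frac{r^2+b}{r^2+z},\qquad W\equiv rF=\int_{r_h}^r\frac{3(r'^2+b)^2}{r'^2+z}\,dr',\qquad b=\frac{2z}{1-z\Lambda}.
\ee
Here $r_h$ is the horizon radius, and time is normalized so that $F\sim r^2$ at infinity. Explicitly,
\be
F=r^2+3(2b-z)-\frac{2M}{r}+\frac{3(z-b)^2}{\sqrt z\,r}\arctan\frac{r}{\sqrt z},\qquad W(0)=-2M<0 .
\ee
The hair satisfies $(\partial\varphi)^2\propto r^2/(r^2+z)$ and is real for $0<b\le z$, which we assume throughout. At $b=z$ it vanishes and the metric is SAdS. We write
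\be
f=\frac Fh,\qquad h_0=h(0)=b\sqrt{\frac3z},\qquad q(r)=\frac{W'}{rh}=\sqrt{\frac3z}\left(r+\frac br\right).
\ee
The Hawking temperature is $T=q(r_h)/4\pi$, and the surface gravity is $\kappa=2\pi T$.

The units $l=1$ of reference \cite{DSS} correspond to\footnote{We keep the normalization of $(\partial\varphi)^2$ used in \cite{DSS}, which is twice that in \cite{Mina2}. The difference only rescales $\xi$, and affects neither the ratio $\xi/\xi_c$ nor any statement made in terms of the parameter $\mu$ below.}
\be\label{units}
b=\frac{3z+1}{6},\qquad z\ge\frac13,\qquad (\partial\varphi)^2=\frac{4(3z-1)}{z(3z+1)}\,\frac{r^2}{r^2+z}.
\ee
These units cover the range $z/2<b\le z$. We use them when comparing with \cite{DSS}, but Theorems \ref{thm:stab} and \ref{thm:main} hold for all $0<b\le z$.

\section{Quasi-normal Modes}
\label{sec:QNM}

\subsection{Boundary Conditions}

The test scalar of \cite{DSS} obeys $\Box\Phi=\xi(\partial\varphi)^2\Phi$, with $\xi=0$ for minimal coupling. We define $\mu$ by
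\be
\xi(\partial\varphi)^2=\frac{\mu}{3z}\,\frac{r^2}{r^2+z}.
\ee
In the units \eqref{units},
\be
\mu=12\xi\,\frac{3z-1}{3z+1}=-\frac{2\xi}{\xi_c},\qquad \xi_c=-\frac{3z+1}{6(3z-1)} .
\ee
We set $\Phi=r^{-1}\psi(r)Y_j^me^{-i\omega t}$ and $\lambda=j(j+1)$. The tortoise coordinate $x=\int_r^\infty dr'/f$ runs from $0$ at the AdS boundary to $+\infty$ at the horizon, and
\be\label{schr}
\psi_{xx}+(\omega^2-V)\psi=0,\qquad V=\frac{ff'}{r}+F\left[\frac{\lambda}{r^2}+\frac{\mu}{3z}\,\frac{r^2}{r^2+z}\right].
\ee

Near the boundary, $1/r$ is an analytic function of $x$, with $x=\sqrt{3z}\,r^{-1}(1+O(r^{-2}))$. Hence $V-(\mu+2)/x^2$ is analytic at $x=0$. For $\mu\ge-9/4$ we define the Dirichlet solution by
\be
\psi_B=x^{1/2+\nu}\left(1+O(x^2)\right),\qquad \nu=\sqrt{\tfrac94+\mu}.
\ee
When $\mu>-2$, i.e. $\xi>\xi_c$, this is the solution selected by the condition $\psi\to0$ used in \cite{DSS}. For $-9/4\le\mu<-2$ every solution tends to zero, but the one with the faster fall-off is still unique. Selecting it is the usual prescription \cite{BF,IW}.

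Let $\psi_H=e^{i\omega x}(1+O(e^{-2\kappa x}))$ be the ingoing solution, given by a power series in $e^{-2\kappa x}$, and let
\be
\D(\omega)=\mathcal W[\psi_H,\psi_B]\equiv\psi_H\,\partial_x\psi_B-\psi_B\,\partial_x\psi_H .
\ee
The function $\D$ has at most simple poles, at $\omega=-i\kappa,-2i\kappa,\dots$ (appendix \ref{app:B}). The QNMs are the zeros of the entire function $\D(\omega)/\Gamma(1-i\omega/\kappa)$, counted with multiplicity. They are symmetric under $\omega\to-\bar\omega$.

\subsection{The Stability Threshold}

The value $\mu=-9/4$ is the Breitenlohner-Freedman bound \cite{BF}. Satisfying it at infinity does not by itself exclude a bound state near a hairy BH. Hardy inequalities are the standard tool for excluding one \cite{Holzegel}, and we show that the required inequality holds here for all parameters.

\begin{theorem}\label{thm:stab}
Let $0<b\le z$, $r_h>0$ and $j\ge0$. If $\mu\ge-9/4$, every QNM has $\im\omega<0$. If $\mu<-9/4$, every self-adjoint boundary condition at $x=0$ admits modes with arbitrarily large growth rates. In the units \eqref{units} with $z>1/3$, the stable range is therefore exactly
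\be
\xi\ge\frac98\,\xi_c=-\frac{3(3z+1)}{16(3z-1)} .
\ee
\end{theorem}

\begin{proof}
Let $\mu\ge-9/4$, and suppose that $\psi_B$ is a QNM with $\im\omega\ge0$. The flux $\im(\bar\psi_B\partial_x\psi_B)$ vanishes at $x=0$ and has derivative $-\im(\omega^2)|\psi_B|^2$. For real $\omega\neq0$ this contradicts the non-zero flux of $\psi_H$. For $\im\omega>0$ the flux also vanishes at the horizon, so $\omega^2$ is real. It remains to exclude $\omega=i\sigma$ with $\sigma\ge0$.

In this case $\Phi=\psi_B/r$ is real and obeys
\be\label{radial}
(p\Phi')'=\left[\frac{\sigma^2r^2}{f}+\lambda h+\frac{\mu}{3z}\,w\right]\Phi,\qquad p=r^2f,\qquad w=\frac{h\,r^4}{r^2+z}.
\ee
Let $v=\int_{r_h}^rw\,dr'$. From \eqref{hW} we have $W'=h^2(r^2+z)/z$, and
\be
\left(\frac{r^5}{r^2+z}\right)'=\frac{3r^6+5zr^4}{(r^2+z)^2}>\frac{3r^8}{(r^2+z)^3}.
\ee
The Cauchy-Schwarz inequality then gives, for $r>r_h$,
\be\label{hardy}
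v^2\le W\int_{r_h}^r\frac{w^2}{W'}\,dr'=W\int_{r_h}^r\frac{z\,r'^8}{(r'^2+z)^3}\,dr'<\frac z3\,\frac{Wr^5}{r^2+z}=\frac z3\,pw .
\ee
Using \eqref{radial} and $\mu=\nu^2-9/4$, we find
\be
\left(p\Phi\Phi'+\frac{3v}{2z}\Phi^2\right)'=\left(p-\frac{3v^2}{zw}\right)\Phi'^2+\frac{3}{zw}\left(v\Phi'+\frac w2\Phi\right)^2+\left[\frac{\sigma^2r^2}{f}+\lambda h+\frac{\nu^2w}{3z}\right]\Phi^2 .
\ee
Every term on the right is non-negative. The bracket on the left vanishes at the horizon. At infinity $\Phi\propto r^{-3/2-\nu}$, so the bracket equals $(3z)^{-1/2}r^3\Phi^2(-\nu+o(1))$ and tends to zero, even for $\nu=0$. The right-hand side therefore vanishes identically. Since \eqref{hardy} is strict, $\Phi$ is constant and hence zero, which is a contradiction.

Now let $\mu<-9/4$. Take a non-zero real $\chi\in C_c^\infty(0,1)$ and put $\psi_k=x^{1/2}\chi(\epsilon\ln x+k)$. Then
\be
\int\left[(\partial_x\psi_k)^2+V\psi_k^2\right]dx=\int\left[\epsilon^2\chi'^2+\left(\mu+\tfrac94+O(x^2)\right)\chi^2\right]d\ln x .
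\ee
For small fixed $\epsilon$ this tends to a negative constant as $k\to\infty$, while $\int\psi_k^2dx\to0$. Every self-adjoint extension of $-\partial_x^2+V$ is thus unbounded below. Its essential spectrum is $[0,\infty)$, because $x=0$ is a limit-circle endpoint and $V\to0$ at infinity \cite{Weidmann}. It therefore has eigenvalues $-\sigma_k^2\to-\infty$, whose eigenfunctions are ingoing modes with $\omega=i\sigma_k$.
\end{proof}

\subsection{The Overtone Spectrum}

The spacing of the overtones is set by the complex tortoise distance from the boundary to the singularity,
\be\label{x0}
x_0=\int_0^\infty\frac{r\,h\,dr}{W-i0}=\mathrm P\!\!\int_0^\infty\frac{dr}{f}+\frac{i}{4T}.
\ee

\begin{theorem}\label{thm:main}
Let $0<b\le z$, $r_h>0$, $j\ge0$ and $\mu\ge-9/4$. Then $\re x_0>0$, and there is an integer $n_0$ with the following properties.

(i) For every integer $N\ge n_0$, exactly $2N$ QNMs lie in the triangle
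\be\label{triangle}
\im\omega<0,\qquad |\re\omega|\,\re x_0+\frac{|\im\omega|}{4T}<\pi\left(N+\frac\nu2\right).
\ee

(ii) The QNMs outside the triangle with $N=n_0$ are simple and form pairs $\omega_n$, $-\bar\omega_n$, one for each $n\ge n_0$. As $n\to\infty$,
\be\label{main}
\omega_n=\frac{\pi}{x_0}\left(n+\frac{1+\nu}{2}+\frac{i\ln2}{2\pi}\right)+\frac{e^{i\pi/4}A}{\sqrt{x_0\,n}}+B\,\frac{\ln n}{n}+O\!\left(\frac1n\right),
\ee
where
\be\label{AB}
A=\frac{\Gamma(1/4)^4}{96\pi^2}\,\frac{h_0^{3/2}}{\sqrt{2M}}\,\bigl[3j(j+1)+1\bigr],\qquad B=\frac{M(z-b)}{2\pi h_0\,b\,z}.
\ee
\end{theorem}

Part (i) says that exactly $n$ pairs of modes precede $\omega_n$. The label $n$ is thus the overtone number counted from zero, with no undetermined integer. The constants $n_0$ and $O(1/n)$ depend on the parameters and on $j$.

The first term of \eqref{main} has the form obtained by the monodromy method \cite{CNS,NS,HZ1}. The second is of the type found in \cite{MNS}, and its $j$-dependent part agrees with Eq.~(3.15) of \cite{HZ1} at $\alpha=1/2$. Reference \cite{HZ1} also anticipated logarithms when a correction near the singularity has an integer exponent. The hair supplies such a correction, and $B$ is its coefficient. What the theorem adds is the validity of the expansion for all of these BHs, the value of $B$, the error bound, the absence of other families and the count.

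\subsubsection{Overtones for $z=1/3$}

In the units \eqref{units}, $z=1/3$ gives SAdS, with $B=0$ and $\nu=3/2$. For $r_h=10$ the integral \eqref{x0} is elementary:
\be
x_0=\frac1{301}\left[5\ln\frac{101}{100}+\frac{151}{\sqrt{76}}\arctan\frac{\sqrt{76}}5+10\pi i\right]\approx0.06059+0.10437i .
\ee
For $n=0,1,2$, the first term of \eqref{main} is $18.82-26.70i$, $31.89-49.21i$ and $44.96-71.73i$. The $j=0$ values tabulated in \cite{DSS} are $18.607-26.642i$, $31.802-49.182i$ and $44.910-71.706i$. This checks both the offset and the labelling.

\subsubsection{Overtones for $z>1/3$}

Put $r=\sqrt z\rho$, $r_h=\sqrt z\rho_h$ and $a=b/z=\frac12+\frac1{6z}$. Then
\be\label{x0g}
x_0=\frac1{\sqrt3}\int_0^\infty\frac{\rho\,g(\rho)\,d\rho}{\rho-\rho_h-i0},\qquad g=\frac{\rho^2+a}{\rho^2+1}\left\langle\frac{(s^2+a)^2}{s^2+1}\right\rangle^{-1},
\ee
where the angle brackets denote the mean over $s$ between $\rho_h$ and $\rho$.

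Consider first large BHs, $\rho_h\gg1$. The mean is $\frac13(\rho^2+\rho\rho_h+\rho_h^2)$ plus a bounded term, whose derivative is $O(1/\rho_h)$ near the pole. With $\rho=\rho_hu$,
\begin{align}
x_0&=\frac{\sqrt3}{\rho_h}\int_0^\infty\frac{u\,du}{u^3-1-i0}\left(1-\frac{1-a}{1+\rho_h^2u^2}\right)+O(\rho_h^{-3})\nonumber\\
&=\frac{\sqrt{3z}}{r_h}\left[\frac{2\pi e^{i\pi/3}}{3\sqrt3}+\frac{3z-1}{6r_h^2}\ln\frac{r_h}{\sqrt z}+O\!\left(\frac z{r_h^2}\right)\right].
\end{align}
Let $\omega_n^{GR}$ denote the frequencies at $z=1/3$ with the same $r_h$. Theorem \ref{thm:main} gives
\be\label{scaling}
\lim_{n\to\infty}\frac{\sqrt{3z}\,\omega_n}{\omega_n^{GR}}=1-\frac{\sqrt3\,e^{-i\pi/3}}{4\pi}\,\frac{3z-1}{r_h^2}\,\ln\frac{r_h}{\sqrt z}+O\!\left(\frac{z}{r_h^2}\right).
\ee
This proves the scaling law of \cite{DSS} for the high overtones and supplies its leading correction.

Next let $z\to\infty$ at fixed $r_h$, so that $\rho_h\to0$ and $a\to1/2$. The function $g$ and its first derivatives in $\rho$, $\rho_h$ and $a$ are uniformly $O((1+\rho)^{-2})$, and $g(0)\to2$. Writing $\rho=(\rho-\rho_h)+\rho_h$ in the numerator of \eqref{x0g}, we obtain
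\be
x_0=x_\infty+\frac{r_h\ln z}{\sqrt{3z}}+O(z^{-1/2}),\qquad x_\infty=2\sqrt3\int_0^\infty\frac{\rho\,(2\rho^2+1)\,d\rho}{(\rho^2+1)(4\rho^3+3\arctan\rho)} .
\ee
The imaginary part of the spacing $\pi/x_0$ therefore tends to zero, while its real part tends to the positive constant $\pi/x_\infty$ \emph{from below}. Consequently, for every $r_h$ there are couplings $z_1<z_2$ such that $\re\omega_n(z_1)<\re\omega_n(z_2)$ for all large $n$. The decrease with $z$ seen in \cite{DSS} for the lowest modes is not a property of the whole spectrum.

\subsubsection{Dependence on $j$ and $\xi$}

Let $\theta_0=\arg x_0$, which lies in $(0,\pi/2)$. To the order shown in \eqref{main}, $j$ enters only through $A$, in a term of phase $\pi/4-\theta_0/2\in(0,\pi/4)$. For any two multipoles and all large $n$, the higher multipole thus has both the larger $\re\omega_n$ and the larger $\im\omega_n$.

The coupling $\xi$ enters only through $\nu$, so that
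\be
\omega_n(\xi')-\omega_n(\xi)=\frac{\pi(\nu'-\nu)}{2x_0}+O(1/n).
\ee
For $z>1/3$, increasing $\xi$ makes the high overtones oscillate faster and decay faster. Both trends were seen in \cite{DSS} for the principal mode of particular BHs. For high overtones they hold for all BHs and throughout the stable range.

\subsubsection{Recovering the Parameters}

In the units \eqref{units}, the mass cancels from the combination
\be\label{A2B}
A^2B=\frac{\Gamma(1/4)^8}{3\cdot2^{14}\pi^5}\,\bigl[3j(j+1)+1\bigr]^2\left(1-\frac1{9z^2}\right),
\ee
which is strictly increasing in $z$.

\begin{corollary}
Fix $j$, and consider two stable parameter sets $(z,r_h,\xi)$ in the units \eqref{units}. If their QNMs agree outside a bounded set, they have the same $z$ and $r_h$. If all their QNMs agree and $z>1/3$, they also have the same $\xi$. Moreover, a massless scalar on SAdS cannot reproduce the overtones of a BH with $z>1/3$ to within $O(1/n)$, for any mass, AdS radius or normalization of time.
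\end{corollary}

\begin{proof}
If the tails agree, then $\omega_n=\omega'_{n+k}$ for some fixed integer $k$. Comparing terms in \eqref{main} shows that $x_0$, $A$ and $B$ agree, and that $\nu=\nu'+2k$. Eq.~\eqref{A2B} fixes $z$. Then $A$ fixes $M$, which is strictly increasing in $r_h$. If the whole spectra agree, the count in \eqref{triangle} forces $k=0$, so $\mu=\mu'$. The last statement holds because $B=0$ exactly when $b=z$.
\end{proof}

\section{Conclusions}
\label{sec:concl}

We have studied the QNMs of a test scalar on the hairy AdS BHs of the theory \eqref{action}, with no restriction on the size of the BH. The scalar is mode stable precisely when $\xi\ge\frac98\xi_c$. In particular, the interval between $\frac98\xi_c$ and $\xi_c$ has a well-defined and decaying spectrum.

Throughout the stable range, each multipole has a single pair of infinite towers, given by \eqref{main}, and the modes that precede a given overtone are counted exactly. The $z^{-1/2}$ law holds for the high overtones of large BHs, up to the logarithmically enhanced correction \eqref{scaling}. At strong coupling the real part of the spacing saturates instead. The $\ln n/n$ term distinguishes these BHs from SAdS and, together with the $n^{-1/2}$ term, determines $z$ and $r_h$.

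Theorem \ref{thm:main} counts the low-lying modes but does not locate them individually, and its error is not uniform in $j$. Our results also concern a test field only. Perturbations of the metric and of the hair are a separate problem, for which stability has been found in the axial sector of some of these solutions \cite{Cisterna,Chatzifotis}, and generic instabilities in the polar sector \cite{MTT}.

\appendix

\section{The Complex Tortoise Coordinate}
\label{app:A}

We continue $x(r)$ through the lower half of the $r$-plane, so that $x(0)=x_0$. For $b<z$ the possible obstructions are the branch points $r=\pm i\sqrt z$, the zeros $r=\pm i\sqrt b$ of $h$, and the complex zeros of $W$. The following lemma shows that none of them interferes.

\begin{lemma}\label{lem}
The angle $\theta_0=\arg x_0$ lies in $(0,\pi/2)$. The potential $V(x)$ continues holomorphically from the positive real axis to the region
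\be
\mathcal R=\{x:\ 0<\arg x<\theta_0,\ \im x<1/4T\},
\ee
across the open segment from $0$ to $x_0$, and to the half-plane $\re x>\re x_0$. In this half-plane $V=\sum_{k\ge1}V_ke^{-2k\kappa x}$. Near $x_0$, with $y=x-x_0$ and $y^{1/2}>0$ for $y>0$,
\be\label{local}
V=-\frac1{4y^2}+\frac{c_1}{y^{3/2}}+\frac{c_2}{y}+O(|y|^{-1/2}),\qquad c_1=-\frac{h_0^{3/2}}{4\sqrt M}\left(\lambda+\frac13\right),\qquad c_2=-\frac{M(z-b)}{h_0bz}.
\ee
\end{lemma}

\begin{proof}
\emph{A barrier curve.} Define
\be
Y(r)=\int_0^rr'h\,dr'=\frac{\sqrt{3z}}2\left[r^2-(z-b)\ln\left(1+\frac{r^2}z\right)\right],
\ee
so that $dx=-dY/W$ and $dW=q\,dY$. Let $\gamma$ run down the imaginary axis from $0$ to $-i\sqrt b$. If $b<z$, it continues into the fourth quadrant along
\be\label{curve}
r^2+z=(z-b)(\tau\cot\tau-i\tau),\qquad 0<\tau<\pi .
\ee
If $b=z$, it continues down the imaginary axis.

On \eqref{curve} we have $\arg(r^2+z)=-\tau$, so $Y$ is real on all of $\gamma$. Since $Y'\ne0$ in the interior of each piece, $Y$ decreases monotonically from $0$ to $-\infty$. Parametrizing $\gamma$ by $s=-Y$ gives
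\be\label{flow}
\frac{dx}{ds}=\frac1W,\qquad\frac{dW}{ds}=-q .
\ee
Along $\gamma$, $|r|$ increases and $\arg r\to-\pi/2$.

We claim that $\arg q$ is non-increasing along $\gamma$ and lies in $[-\pi/2,\pi/2]$. On the first piece it equals $\pi/2$. If $b=z$, it equals $-\pi/2$ on the second. If $b<z$, put $L=1/\tau-\cot\tau$ and $d=b/(z-b)$, and note that $L$, $L'$ and $d$ are positive. On \eqref{curve},
\be
r^2+b=-(z-b)\tau\,(L+i),\qquad r^2=-(z-b)\tau\,(L+d/\tau+i),
\ee
and hence
\be
-\arg q=\frac\pi4+\arctan L-\frac12\arctan\left(L+\frac d\tau\right).
\ee
This runs from $0$ to $\pi/2$, and its derivative is
\be
\frac{L'}{1+L^2}-\frac12\,\frac{L'-d/\tau^2}{1+(L+d/\tau)^2}>\frac{L'}{2(1+L^2)}>0 .
\ee
This proves the claim. In particular $\re q\ge0$, so \eqref{flow} gives $\re W\le-2M<0$ on $\gamma$.

\emph{No complex horizon inside the barrier.} Let $\Omega$ be the open region between $\gamma$ and the positive real axis. Let $\Omega^*$ be the union of $\Omega$, its complex conjugate and $(0,\infty)$. The functions $W$ and $h$ are holomorphic on the closure of $\Omega^*$, and $h\neq0$ in $\Omega^*$.

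Cut $\Omega^*$ off by a large circular arc and traverse its boundary counterclockwise. On the arc $W\sim r^3$, so $\arg W$ increases by $3\pi+o(1)$. On the rest of the boundary $W$ stays in the left half-plane and passes from near the negative imaginary direction to near the positive one, so $\arg W$ changes by $-\pi+o(1)$. Hence $r_h$ is the only zero of $W$ in $\Omega^*$. It follows that $x(r)$ is holomorphic in $\Omega$, continuous up to the boundary except at $r_h$, and zero at infinity.

\emph{The image of the barrier.} By \eqref{flow}, $\re x$ decreases strictly along $\gamma$ from $\re x_0$ to $0$. Thus $\re x_0>0$ and $0<\theta_0<\pi/2$. Put
\be
G(s)=\im(e^{-i\theta_0}x),\qquad E(s)=\im(e^{i\theta_0}W).
\ee
Then $G(0)=G(\infty)=0$, $E(0)<0$, and
\be
G'=-\frac{E}{|W|^2},\qquad E'=-|q|\sin(\theta_0+\arg q).
\ee
By the claim, $E'$ is first negative and then positive. So $E$ changes sign at most once, and $G$ first increases and then decreases. Therefore $G>0$ for $0<s<\infty$. Apart from its endpoints, $x(\gamma)$ lies strictly on the opposite side of the line through $0$ and $x_0$ from $\mathcal R$.

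\emph{Inversion.} The intervals $(r_h,\infty)$ and $(0,r_h)$ are mapped to the half-lines $(0,\infty)$ and $x_0+(0,\infty)$. A small half-circle below $r_h$ is mapped to an arc joining these half-lines far to the right. Together with $x(\gamma)$, these curves wind once around each point of $\mathcal R$ and of the open segment from $0$ to $x_0$. By the argument principle, each such point has exactly one preimage in $\Omega$, and the inverse $r(x)$ is holomorphic.

By this uniqueness, $r(x)$ agrees with the local inverses along the two half-lines, where it is real, and near $x=0$ and $x=x_0$. Schwarz reflection in the half-lines extends it to $\re x>\re x_0$, with values in $\Omega^*$, with period $i/2T=i\pi/\kappa$, and with limit $r_h$ as $\re x\to\infty$. Since $V$ is a holomorphic function of $r$ in $\Omega^*$ and vanishes at $r_h$, the statements on continuation follow.

\emph{The local expansion.} Near $r=0$,
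\be\label{fexp}
f=-\frac{2M}{h_0r}+h_0+\frac{2M(z-b)}{h_0bz}\,r+O(r^2).
\ee
Integrating $dy=-dr/f$ shows that $r$ is an analytic function of $y^{1/2}$, with
\be
r=\sqrt{\frac{4My}{h_0}}\left(1-\frac{h_0^{3/2}}{3\sqrt M}\,y^{1/2}+O(y)\right).
\ee
Inserting this into $V=r_{xx}/r-2M\lambda/r^3+O(r^{-2})$ gives the first two terms of \eqref{local}.

To find $c_2$, integrate $V\,dx=-(V/f)\,dr$ around $r=0$. The variable $y$ winds twice, so the result is $4\pi ic_2$. Since $h$ is even, the only residue of $V/f$ comes from $f'/r$, and it is the coefficient of $r$ in \eqref{fexp}. This gives the stated value of $c_2$.
\end{proof}

\section{Asymptotic Procedure}
\label{app:B}

Here we prove Theorem \ref{thm:main}. The path through the singularity and the rotation of Hankel functions are those of the monodromy method \cite{MN,CNS}. We use standard properties of Bessel functions from \cite{DLMF}. Constants denoted by $C$, and those implied by $O(\cdot)$, are independent of $\omega$.

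\subsection{The Function $\D$}

For a solution of \eqref{schr} along any path, put $\Psi=(\psi,\psi_x/\omega)$. The first-order system for $\Psi$ and Gronwall's inequality give
\be\label{gron}
\|\Psi(x)\|\le\|\Psi(x')\|\exp\left(\ell(x',x)+\frac1{|\omega|}\int|V|\,|dx|\right),\qquad\ell(x',x)=\int|\im(\omega\,dx)|,
\ee
where the integrals run along the path between $x'$ and $x$.

Near the boundary we compare $\psi_B$ with
\be\label{bessel}
\psi_B^0=\Gamma(1+\nu)(2/\omega)^\nu x^{1/2}J_\nu(\omega x).
\ee
In the variable $\omega x$, their equations differ by a holomorphic term of size $O(|\omega|^{-2})$. Hence, at $|x|=1/|\omega|$,
\be\label{init}
\|\Psi_B^0\|\le C|\N|,\qquad\|\Psi_B-\Psi_B^0\|\le C|\omega|^{-2}|\N|,
\ee
where
\be
\N=C_\nu(-i\omega)^{-\nu-1/2},\qquad C_\nu=2^{\nu-1/2}\pi^{-1/2}\Gamma(1+\nu).
\ee

Near the horizon, write $\psi_H=e^{i\omega x}\sum_{k\ge0}a_ke^{-2k\kappa x}$ with $a_0=1$. Then
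\be
4k\kappa(k\kappa-i\omega)\,a_k=\sum_{m=1}^kV_ma_{k-m},
\ee
so the $a_k$ have at most simple poles, at $\omega=-i\kappa,-2i\kappa,\dots$. Choose $X>0$ with $\sum_m|V_m|e^{-2m\kappa X}\le\kappa^2$. Outside discs of radius $\kappa/4$ about these points, induction gives $|a_k|\le e^{2k\kappa X}$.

Evaluating the Wronskian at $x=X+1$, and using \eqref{gron} and \eqref{init} on the real axis, we find $\D=O(e^{C|\omega|})$ outside the discs. By the maximum principle, $\D/\Gamma(1-i\omega/\kappa)$ is entire, and
\be
S(\omega)=\sinh(\omega/2T)\,\D(\omega)
\ee
is entire of exponential type. The zeros of $S$ are the QNMs together with simple zeros at $0,i\kappa,2i\kappa,\dots$. Also $S(-\bar\omega)=-\overline{S(\omega)}$.

\subsection{Integration Along a Complex Path}

Fix $\theta_1\in(\theta_0,\pi/2)$, and let $\omega$ be large with
\be\label{sector}
-\theta_1\le\arg\omega\le\pi/2 .
\ee
The path $\C$ starts at $x_a=e^{i\theta_0}/|\omega|$ and runs straight towards $x_0$ until $|y|=1/|\omega|$. It follows this circle from $\arg y=\theta_0-\pi$ to $\arg y=\theta_1$, and then goes to infinity along the ray $\arg y=\theta_1$. By Lemma \ref{lem}, $\D$ can be computed on $\C$.

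Let $\C'$ be the part of $\C$ beyond $x_0/2$. Put $V_0=(\nu^2-\frac14)/x^2$ before $x_0/2$ and $V_0=-1/4y^2$ on $\C'$, and let $U=V-V_0$. Lemma \ref{lem} gives
\be\label{L1}
\int_\C(|V|+|V_0|)\,|dx|\le C|\omega|,\qquad\int_\C|U|\,|dx|\le C|\omega|^{1/2}.
\ee

Define
\be
\HH_\pm(\zeta)=\sqrt{\pi\zeta/2}\;e^{\pm i\pi/4}H_0^{(1,2)}(\zeta)\sim e^{\pm i\zeta},\qquad\zeta=\omega y,\qquad Z=e^{-i\pi\nu}e^{2i\omega x_0}.
\ee
We use two solutions of the equation with potential $V_0$. The first, $\psi_B^0$, equals \eqref{bessel} before $x_0/2$. The second, $\psi_H^0$, equals $e^{i\omega x_0}\HH_+(\zeta)$ on $\C'$. Both are continued through $x_0/2$ with continuous derivative.

By \eqref{gron}, \eqref{init}, \eqref{L1} and variation of constants, we have on $\C$
\be\label{estB}
\|\Psi_B^0\|\le C|\N|e^{\ell(x_a,x)},\qquad\|\Psi_B-\Psi_B^0\|\le C|\omega|^{-1/2}|\N|e^{\ell(x_a,x)} .
\ee
On the final ray $\im\zeta\ge0$, so $\ell(x_a,x)=|\im(\omega x_0)|+\im\zeta+O(1)$, while $\|\Psi_H^0\|\le C|e^{i\omega x}|$. Therefore
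\be\label{estH}
\|\Psi_H^0\|\,e^{\ell(x_a,x)}\le C(1+|Z|).
\ee
Applying \eqref{gron} backwards extends this bound to all of $\C$.

The Wronskian $\mathcal W[\psi_H^0,\psi_B]$ has derivative $U\psi_H^0\psi_B$. It tends to $\D$ at the far end of the ray, where $\Psi_H^0-\Psi_H=o(|e^{i\omega x}|)$ and $\Psi_B=O(|e^{-i\omega x}|)$. Integrating, and using \eqref{init} and \eqref{L1}--\eqref{estH}, we get
\be\label{born}
\D=\mathcal W[\psi_H^0,\psi_B^0]+\int_\C U\psi_H^0\psi_B^0\,dx+O\bigl(|\N|(1+|Z|)\bigr).
\ee

It remains to express $\psi_B^0$ on $\C'$. At $x=x_0/2$, $\arg(\omega x)$ stays in a compact subset of $(-\pi,\pi)$, so
\be
\psi_B^0=\N\left[e^{-i\omega x}\left(1+O(\omega^{-1})\right)-ie^{-i\pi\nu}e^{i\omega x}\left(1+O(\omega^{-1})\right)\right],
\ee
and similarly for the derivative. Put $\eta=\omega(x_0-x)=e^{i\pi}\zeta$. Matching at $x_0/2$ gives $\psi_B^0=\N e^{-i\omega x_0}[\alpha_+\HH_+(\eta)+\alpha_-\HH_-(\eta)]$ on $\C'$, with
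\be
\alpha_+=1+O\!\left(\frac{1+|Z|}{|\omega|}\right),\qquad\alpha_-=-iZ+O\!\left(\frac{1+|Z|}{|\omega|}\right).
\ee
The continuation formulae for the Hankel functions read
\be\label{rot}
\HH_+(\zeta)=\HH_-(\eta)-2i\HH_+(\eta),\qquad\HH_-(\zeta)=\HH_+(\eta).
\ee
Hence
\be\label{psiB0}
\psi_B^0=\N e^{-i\omega x_0}\left[(\alpha_++2i\alpha_-)\HH_-(\zeta)+\alpha_-\HH_+(\zeta)\right],
\ee
and $\mathcal W[\psi_H^0,\psi_B^0]=-2i\omega\N(\alpha_++2i\alpha_-)$. The integral in \eqref{born} is $O(|\omega|^{1/2}|\N|(1+|Z|))$. We conclude that, uniformly in the sector \eqref{sector},
\be\label{lead}
\hat\D\equiv\frac{\D}{-2i\omega\N}=1+2Z+O\bigl(|\omega|^{-1/2}(1+|Z|)\bigr).
\ee

\subsection{Location and Number of the Zeros}

The roots of $1+2Z$ are given by the first term of \eqref{main}. Outside small fixed discs about them, $|1+2Z|$ is bounded below by a positive multiple of $1+|Z|$. By \eqref{lead} and Rouch\'e's theorem, each sufficiently distant disc in the sector \eqref{sector} contains exactly one zero $\omega_n$, and the sector contains no other large zeros. The mirror sector follows by symmetry.

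It remains to treat the sector $-\pi+\theta_1\le\arg\omega\le-\theta_1$. For $\re\omega>0$, write
\be\label{SM}
S=C_\nu(-i\omega)^{1/2-\nu}e^{\omega/2T}\mathcal M,\qquad\mathcal M=(1-e^{-\omega/T})\hat\D .
\ee
Since $\im x_0=1/4T$,
\be
Q\equiv\frac{\mathcal M}{2Z}=\frac{iS(\omega)\,e^{-2i\omega\re x_0}}{2C_\nu(i\omega)^{1/2-\nu}} .
\ee
The right-hand side is holomorphic in the whole lower half-plane, is $O(e^{C|\omega|})$ at large $|\omega|$, and obeys $Q(-\bar\omega)=\overline{Q(\omega)}$.

On the ray $\arg\omega=-\theta_1$ we have $|Z|\to\infty$, so \eqref{lead} gives $Q\to1$. The same holds on the mirror ray. The angle between the rays is less than $\pi$. By the Phragm\'en-Lindel\"of theorem, $Q$ is bounded between them. A bounded holomorphic function with the same limit on both sides of a sector tends to that limit uniformly within it \cite{Titchmarsh}, so $Q\to1$. This sector therefore contains only finitely many QNMs.

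To count the modes, apply the argument principle to $S$ on the quadrilateral with vertices
\be
-4\pi iT\left(N+\tfrac\nu2\right),\qquad\pm\frac{\pi(N+\nu/2)}{\re x_0},\qquad i\kappa\left(N+\tfrac12\right).
\ee
Its lower half is the triangle \eqref{triangle}. Consider the two sides with $\re\omega\ge0$, as $N\to\infty$.

On the lower side $\re(\omega x_0)=\pi(N+\nu/2)$, so $Z>0$. There $\mathcal M=2Z(1+o(1))$ for $\arg\omega\le-\theta_1$, and $\mathcal M=(1+2Z)(1+o(1))$ otherwise. On the upper side $Z\to0$ and $\hat\D\to1$, while $1-e^{-\omega/T}$ has positive real part and is real at both ends. The total change in $\arg\mathcal M$ is thus $o(1)$. By \eqref{SM}, the change in $\arg S$ along the two sides is
\be
\pi\left(\tfrac12-\nu\right)+\pi\left(N+\tfrac12\right)+2\pi\left(N+\tfrac\nu2\right)+o(1)=\pi(3N+1)+o(1).
\ee
The other two sides contribute equally, so $S$ has $3N+1$ zeros inside. Of these, $N+1$ are the points $0,i\kappa,\dots,iN\kappa$. The other $2N$ are QNMs, and by Theorem \ref{thm:stab} they lie in the triangle. This proves part (i).

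\subsection{The Corrections}

Near the large zeros $\im(\omega x_0)$ is bounded, and we now restrict to such a strip. The part of $\C$ before $x_0/2$ then contributes $O(|\N|)$ to \eqref{born}. On $\C'$ the products $\HH_+^2$ and $\HH_+\HH_-$ are bounded. Eqs.~\eqref{born} and \eqref{psiB0} give
\be\label{refined}
\hat\D=(1+2Z)\left(1+O(|\omega|^{-1/2})\right)+2Z\delta+O(|\omega|^{-1}),\qquad\delta=\frac1{4\omega}\int_{\C'}U\,\HH_+(\zeta)^2\,dy .
\ee
Because $\HH_+$ decays exponentially on the final ray, the remainder in \eqref{local} contributes $O(1)$ to this integral. The other two terms give integrals in $\zeta$. Their contour can be deformed so that it starts on the negative real axis, with $\arg\zeta=-\pi$ and $|\zeta|$ of order $|\omega|$, passes below the origin, and ends at $i\infty$. The deformation changes the integral in \eqref{refined} by $O(1)$.

On the negative real axis, \eqref{rot} gives $\HH_+(\zeta)^2=e^{-2i\eta}-4i-4e^{2i\eta}+O(1/\eta)$. Only the constant term produces a logarithm, so
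\be\label{Ilog}
\int\zeta^{-1}\HH_+^2\,d\zeta=4i\ln|\omega|+O(1).
\ee

In the $\zeta^{-3/2}$ integral, the contour may be extended to $-\infty$ with error $O(|\omega|^{-1/2})$, and it may be drawn through the origin. Define $I_{\pm\pm}=\int_0^\infty\eta^{-3/2}\HH_\pm\HH_\pm\,d\eta$, with independent signs. We need the standard integrals
\be
\frac2\pi\int_0^\infty u^{-1/2}K_0(u)^2\,du=I,\qquad2\pi\int_0^\infty u^{-1/2}J_0(u)^2\,du=\sqrt2\,I,\qquad I=\frac{\Gamma(1/4)^4}{(2\pi)^{3/2}} .
\ee
Since $\HH_+(iu)^2=(2u/\pi)K_0(u)^2$, the first gives $I_{++}=\overline{I_{--}}=e^{-i\pi/4}I$. Since $2\pi\eta J_0^2=-i\HH_+^2+i\HH_-^2+2\HH_+\HH_-$, the second gives $I_{+-}=\sqrt2\,I$. Using \eqref{rot} on the incoming part of the contour, we find
\be\label{Ihalf}
\int\zeta^{-3/2}\HH_+^2\,d\zeta=I_{++}-i\left(I_{--}-4iI_{+-}-4I_{++}\right)=-2e^{-i\pi/4}I .
\ee
Eqs.~\eqref{Ilog} and \eqref{Ihalf} yield
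\be
\delta=-\frac{c_1Ie^{-i\pi/4}}{2\,\omega^{1/2}}+\frac{ic_2\ln|\omega|}{\omega}+O(|\omega|^{-1}).
\ee

At a zero of $\D$, Eq.~\eqref{lead} gives $1+2Z=O(|\omega|^{-1/2})$. Then \eqref{refined} gives $2Z=-1+\delta+O(|\omega|^{-1})$. Taking the logarithm,
\be
\omega_nx_0=\pi\left(n+\frac{1+\nu}2\right)+\frac i2\ln2+\frac i2\,\delta+O(1/n).
\ee
Substituting $\omega_n=\pi n/x_0+O(1)$ into $\delta$ gives \eqref{main}, with $A=-c_1I/4\sqrt\pi$ and $B=-c_2/2\pi$. These are the values in \eqref{AB}, and the proof of Theorem \ref{thm:main} is complete. \hfill$\square$

\end{document}
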